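\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\CP{\mathbb{CP}}
\def\Cont{\mathcal{C}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dbar{\overline{\partial}}
\def\eps{\varepsilon}
\def\hz{\hat\zeta}
\def\hx{\hat x}
\def\hy{\hat y}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\title[Stein domains in $\CP^n$ with trivial $A(\Omega)$]
{Stein domains in projective space without nonconstant holomorphic functions continuous up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge3$ and $\alpha<1$, a Stein domain in $\CP^n$ with $\Cont^{1,\alpha}$-smooth boundary is constructed on which all holomorphic functions continuous up to the boundary are constant. The boundary can be made real-analytic if it is only required to be immersed. As an application, smooth $\dbar$-closed forms on these domains are shown to have, in general, no primitive continuous up to the boundary.
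\end{abstract}

\maketitle

\section{Introduction}

A locally pseudoconvex domain $\Omega\subsetneq\CP^n$ is Stein, by theorems of Fujita \cite{fujita} and Takeuchi \cite{takeuchi}. It therefore carries many holomorphic functions. Much less is known about the algebra $A(\Omega)$ of those that are continuous on $\ol\Omega$.

For smoothly bounded pseudoconvex domains in $\C^n$, Kohn \cite{kohn} solved the $\dbar$-equation smoothly up to the boundary. It follows that strictly pseudoconvex boundary points are peak points for $A(\Omega)$. Building on this theorem, Catlin \cite{catlin} and Hakim and Sibony \cite{hakim-sibony} showed that the spectrum of $A(\Omega)$ is $\ol\Omega$.

Part of this theory has been carried over to $\CP^n$. Bounded plurisubharmonic exhaustions were found by Ohsawa and Sibony \cite{ohsawa-sibony} for $\Cont^2$-smooth boundaries and by Harrington \cite{harrington} for Lipschitz boundaries. Sobolev estimates of small positive order are also available \cite{berndtsson-charpentier,cao-shaw-wang}. Kohn's method, however, needs a strictly plurisubharmonic function near $\ol\Omega$. The existence of such a function near the boundary was studied in \cite{ohsawa-sibony} and by Sibony \cite{sibony}, and the analogue of Kohn's theorem is Problem~1 in Shaw's survey \cite{shaw}.

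We ask a more basic question: must $A(\Omega)$ contain a nonconstant function at all? In other projective manifolds it need not, as disc bundles with Levi-flat boundary in ruled surfaces show (see Diederich and Ohsawa \cite{diederich-ohsawa} and Adachi \cite{adachi2018}). We show that it need not in $\CP^n$ either, even when almost all boundary points are strictly pseudoconvex.

\begin{Thm}\label{embedded}
Let $n\ge3$ and $0<\alpha<1$. There is a Stein domain $\Omega\subset\CP^n$ with $\Cont^{1,\alpha}$-smooth boundary such that $A(\Omega)=\C$. The boundary is real-analytic outside a compact submanifold $M'$ of real dimension three, and strictly pseudoconvex on a dense open subset.
\end{Thm}

The singularity along $M'$ can be traded for a self-tangency.

\begin{Thm}\label{immersed}
Let $n\ge3$. There are a complex manifold $Y$, a local biholomorphism $\iota:Y\to\CP^n$ and a Stein domain $\Omega\Subset Y$ with real-analytic boundary such that $A(\Omega)=\C$. The boundary is strictly pseudoconvex on a dense open subset. The map $\iota|\ol\Omega$ is injective, except that it may identify pairs of points of a compact submanifold $M'\subset\partial\Omega$ of real dimension three.
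\end{Thm}

In particular, no strictly pseudoconvex boundary point of these domains is a peak point for $A(\Omega)$. We also obtain

\begin{Cor}\label{dbar}
Let $\Omega$ be the domain constructed for Theorem \ref{embedded} or Theorem \ref{immersed}.
\begin{enumerate}
\item For each $0\le p\le n$ there is an infinite-dimensional space of $\dbar$-closed $(p,1)$-forms, smooth near $\ol\Omega$, in which no nonzero form equals $\dbar u$ with $u$ continuous on $\ol\Omega$. In particular, no such form equals $\dbar u$ with $u\in W^s(\Omega)$ and $s>n$.
\item No neighborhood of $\partial\Omega$ carries a strictly plurisubharmonic function.
\end{enumerate}
\end{Cor}

We do not obtain an example whose boundary is both embedded and $\Cont^2$-smooth. Thus the problem in \cite{shaw} is answered for $\Cont^{1,\alpha}$-smooth boundaries and for immersed real-analytic boundaries, but not as literally posed. Remark \ref{limit} explains where the construction stops. The case $n=2$ is not treated.

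Our domains are built from thin ball bundles that touch a compact Levi-flat threefold, as the worm domain of Diederich and Fornaess \cite{diederich-fornaess} touches an annulus. To handle their Levi form we use the technique of Adachi \cite{adachi2015}: completing a square reduces it to the sign of the leafwise Laplacian of a power of a metric on the normal bundle. Here that metric is the Poisson kernel $P$, and $P^s$ is superharmonic precisely when $0\le s\le1$. This threshold governs both the pseudoconvexity of the domains and the triviality of $A(\Omega)$.

\bigskip

The paper is arranged as follows. In \S\ref{Sprelim} we realize the Levi-flat threefold inside an explicit vector bundle over $\CP^1$ and introduce coordinates adapted to it. In \S\ref{Smodel} we construct a pseudoconvex domain there, and in \S\ref{Sliouville} we prove a Liouville theorem for it. In \S\ref{Sproof} we pull the domain back to $\CP^n$ and deduce the results above.

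\section{Preliminaries}\label{Sprelim}

The two theorems are proved together, with the following constants:
\begin{align*}
&\text{Case I (Theorem \ref{embedded}):} && g=5,\quad m=3,\quad \tfrac45\le\theta<1,\quad 2\theta-1\ge\alpha;\\
&\text{Case II (Theorem \ref{immersed}):} && g=9,\quad m=\tfrac52,\quad \theta=1.
\end{align*}
Put $k=n-3$, $\lambda=2\theta/(1+\theta)$ and $\mu=m\lambda$. In both cases
\begin{equation}\label{constants}
m(g-1)=2g+2,\qquad \frac1\lambda=\frac12+\frac1{2\theta},\qquad 2<\mu<3,\qquad \mu\theta>2 .
\end{equation}

\subsection{A Levi-flat threefold}
Let $Z$ be the quotient of
\[
\{(t_0,t_1,X_0,X_1,V)\in(\C^2\setminus\{0\})\times\C^2\times\C^k\}
\]
by the $\C^*$-action with weight $1$ on $t=(t_0,t_1)$, weight $g$ on $X=(X_0,X_1)$ and weight $g-1$ on $V$. It is an $n$-dimensional complex manifold, the total space of a vector bundle over $\CP^1$. The polynomial
\[
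F=(t_0X_1-t_1X_0)^2-(t_0^{2g+2}-t_1^{2g+2})
\]
is homogeneous of degree $2g+2$, and $dF\ne0$ where $F=0$. Hence $W=\{F=0,\ V=0\}$ is a smooth surface in $Z$.

Setting $c=t_0X_1-t_1X_0$, we map $W$ onto the hyperelliptic curve
\[
\Sigma=\{c^2=t_0^{2g+2}-t_1^{2g+2}\}/\C^*
\]
of genus $g$. On the punctured cone over $\Sigma$, the form $(t_0dt_1-t_1dt_0)/c$ is holomorphic, nowhere zero and homogeneous of degree $1-g$, and it annihilates the orbits of $\C^*$. This is the usual isomorphism $\mathcal O_\Sigma(g-1)\simeq K_\Sigma$.

Write $\Sigma=\HH/\Gamma$, where $\HH$ is the upper half-plane and $\Gamma\subset PSL(2,\R)$. Lift the covering map to a holomorphic map $z\mapsto(t(z),c(z))$ into the cone. After acting by a nowhere zero holomorphic function, we may assume that the above form pulls back to $dz$. Then
\begin{equation}\label{wronskian}
t_0t_1'-t_1t_0'=c,\qquad t(\gamma z)=j_\gamma(z)\,t(z),\qquad j_\gamma^{\,g-1}\gamma'=1\quad(\gamma\in\Gamma).
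\end{equation}
For $z\in\HH$ and $w\in\CP^1\setminus\{z\}$ put
\[
X(z,w)=t'(z)+\frac{2}{g-1}\,\frac{t(z)}{z-w},\qquad \Phi(z,w)=\bigl(t(z),X(z,w)\bigr).
\]

\begin{Lem}\label{param}
We have $\Phi(\gamma z,\gamma w)=j_\gamma(z)\cdot\Phi(z,w)$ for $\gamma\in\Gamma$, and $\Phi$ induces a biholomorphism from $\{(z,w)\in\HH\times\CP^1\mid z\neq w\}/\Gamma$ onto $W$.
\end{Lem}

\begin{proof}
By \eqref{wronskian} and an identity valid for all M\"obius maps,
\[
t'(\gamma z)=j_\gamma^{\,g}\Bigl(t'-\frac{\gamma''}{(g-1)\gamma'}\,t\Bigr),\qquad
\frac{\gamma'(z)}{\gamma z-\gamma w}=\frac1{z-w}+\frac{\gamma''(z)}{2\gamma'(z)} .
\]
So $X(\gamma z,\gamma w)=j_\gamma^{\,g}X(z,w)$. The fiber of $W\to\Sigma$ over the class of $z$ is the line $\{t_0(z)X_1-t_1(z)X_0=c(z)\}=t'(z)+\C\,t(z)$, and $w\mapsto X(z,w)$ parametrizes it bijectively.
\end{proof}

Let $M\subset W$ be the image of $\HH\times(\R\cup\{\infty\})$. It is a compact connected real-analytic threefold, foliated by the images of the complex curves $\HH\times\{w\}$. Every leaf is dense, because $\Gamma$ acts minimally on $\R\cup\{\infty\}$.

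\subsection{Normal coordinates}
For $w$ near $\R\cup\{\infty\}$ consider
\[
\eta(z,w)=\frac{\Im z\,\Im w}{|z-w|^2},\qquad \Lambda(z,w)=\Im z\;\frac{z-w}{\ol z-w}.
\]
The first function is $\Gamma$-invariant, and $\Lambda(\gamma z,\gamma w)=\gamma'(z)\Lambda(z,w)$. By Lemma \ref{param}, $\eta$ is a function on $W$ near $M$. Likewise $\Lambda$ is the value at $\Phi(z,w)$ of a homogeneous function of degree $1-g$, that is, of a section of $\mathcal O(1-g)$.

Extend $\eta$ and $\Lambda$ real-analytically to a tubular neighborhood $U$ of $M$ in $Z$, independently of $V$, with $\eta$ real and $\Lambda$ nowhere zero. By \eqref{constants}, the expressions
\[
\hz=\Lambda^mF,\qquad \hx=\Re(\Lambda V)\in\R^k,\qquad \hy=\bigl(\eta,\Im(\Lambda V)\bigr)\in\R^{k+1}
\]
have degree zero.

In Case I they are functions on $\wt U:=U$. In Case II we let $\wt U\to U$ be the unramified double cover formed by the square roots of $\Lambda^5$ in $\mathcal O(-20)$. Then they are functions on $\wt U$, and the deck transformation changes the sign of $\hz$. This cover is connected, since $\Lambda(z,w)$ winds once around $0$ as $w$ runs through $\R\cup\{\infty\}$. In both cases $\wt M\subset\wt U$ denotes the preimage of $M$.

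\begin{Lem}\label{chart}
Each point of $\wt M$ has a neighborhood with holomorphic coordinates $(z,w,v,\zeta)\in\HH\times\C\times\C^k\times\C$ as follows. Put
\[
x=\Re v,\qquad y=(\Im w,\Im v),\qquad P=\frac{\Im z}{|z-\Re w|^2}.
\]
Then $\wt M=\{\zeta=0,\,x=0,\,y=0\}$, its plaques are given by $w=\mathrm{const}$, and
\[
\hz=P^me^{\chi}\zeta,\qquad \hy=P(y+R_1),\qquad \hx=P(x+R_2).
\]
Here $\chi$, $R_1$ and $R_2$ are linear combinations of $\Im w$, $\zeta$ and $\ol\zeta$ with smooth coefficients. In $R_1$ and $R_2$ the coefficient of $\Im w$ vanishes on $\wt M$.
\end{Lem}

\begin{proof}
Represent the point by $(z_0,w_0)$ with $w_0\in\R$. Since $dF\neq0$, there is a local holomorphic map $\Psi(z,w,u)$ into $(\C^2\setminus\{0\})\times\C^2$ with $\Psi(z,w,0)=\Phi(z,w)$ and $F(\Psi(z,w,u))=u$. As $2m$ is an integer,
\[
(z,w,v,\zeta)\longmapsto\bigl[\Psi\bigl(z,w,\pm\zeta(z-w)^{-2m}\bigr),\ v(z-w)^{-2}\bigr]
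\]
is a holomorphic chart. For $\zeta=0$ we have
\[
\frac{\Lambda}{(z-w)^2}=\frac{\Im z}{(z-w)(\ol z-w)}=P\bigl(1+O(\Im w)\bigr),\qquad
\eta=P\,\Im w\,\bigl(1+O(\Im w)\bigr).
\]
For general $\zeta$ both quantities change by smooth multiples of $\zeta$ and $\ol\zeta$. The formulas follow, with the sign chosen according to the sheet of $\wt U$.
\end{proof}

We fix finitely many such charts, and work only in relatively compact parts of them that still cover $\wt M$. By the lemma, after shrinking $U$, a retraction onto $\wt M$ together with $(\hz,\hx,\hy)$ identifies $\wt U$ with the product of $\wt M$ and a neighborhood of $0$ in $\C\times\R^k\times\R^{k+1}$.

\section{A pseudoconvex ball bundle}\label{Smodel}

\subsection{Definition and regularity}
For a small $\eps>0$ put
\[
N=|\hy|^2+|\hx|^4+\eps^{-1}|\hz|^{2\theta},\qquad \rho=\Re\hz+N^{1/\lambda},\qquad \Omega_0=\{\rho<0\}\subset\wt U .
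\]
Where $\rho\le0$ we have $N^{1+\theta}=N^{2\theta/\lambda}\le|\hz|^{2\theta}\le\eps N$, and so $N\le\eps$. Hence $\Omega_0\Subset\wt U$.

As a function of $(\hz,\hx,\hy)$, $\rho$ is convex and takes negative values. Thus $\Omega_0$ is the product of $\wt M$ with a bounded convex open set, it is connected, and $d\rho\ne0$ on $\partial\Omega_0$. Moreover $\wt M\subset\partial\Omega_0$, and
\begin{equation}\label{oneside}
\Re\hz<0\quad\text{on }\ol\Omega_0\setminus\wt M .
\end{equation}

\begin{Lem}\label{regular}
The function $\rho$ is real-analytic near $\partial\Omega_0\setminus\wt M$. It is of class $\Cont^{1,2\theta-1}$ in Case I and real-analytic everywhere in Case II.
\end{Lem}

\begin{proof}
Only the H\"older estimate needs proof. Regard $h=N^{1/\lambda}$ as a $\Cont^1$-smooth function of $(\hz,\hx,\hy)$ on a bounded set, with $\eps$ fixed. We have
\[
|\nabla_{\hx,\hy}N|\lesssim N^{1/2},\qquad |\nabla_{\hz}N|\lesssim|\hz|^{2\theta-1}\lesssim N^{1-1/(2\theta)} .
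\]
With \eqref{constants} this gives $|\nabla_{\hx,\hy}\nabla h|\lesssim1$ and $|\nabla_{\hz}\nabla h|\lesssim|\hz|^{2\theta-2}$ for $\hz\ne0$. So $\nabla h$ is Lipschitz in $(\hx,\hy)$ and H\"older of order $2\theta-1$ in $\hz$, uniformly in the other variables.
\end{proof}

\subsection{The Levi form}
We write $L_u(\xi)$ for the complex Hessian of $u$ evaluated on a $(1,0)$-vector $\xi$.

\begin{Prop}\label{levi}
If $\eps$ is small, then $\partial\Omega_0$ is strictly pseudoconvex outside $\wt M$, and $\Omega_0$ is locally pseudoconvex.
\end{Prop}

\begin{proof}
In this proof all implied constants are independent of $\eps$ and of the point considered. We put
\[
\delta=\eps^{1/4},\qquad \tau=\mu-2\in(0,1),\qquad \sigma=\mu\theta>2.
\]
Fix $o\in\partial\Omega_0\setminus\wt M$ and a chart from Lemma \ref{chart}. Near $o$ we use the defining function
\[
\rho'=P^{-\mu}\bigl(N-(-\Re\hz)^\lambda\bigr).
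\]

\smallskip
\emph{Step 1: reduction to a model.} Let $P_0(z)$ be $P$ with $\Re w$ frozen at its value at $o$. Put
\[
s=-\Re\zeta,\quad q_1=P_0^{-\tau}|y|^2,\quad q_2=P_0^{2-\tau}|x(o)|^4,\quad p=\eps^{-1}P_0^{\sigma}|\zeta|^{2\theta},
\]
and
\[
q=q_1+q_2,\qquad \rho_0=-s^\lambda+q+p,\qquad D=(q+p)(o).
\]
Since $|\zeta|^2\lesssim\eps p$, Lemma \ref{chart} shows that $D$ is comparable to $N(o)=(-\Re\hz(o))^\lambda$. Therefore
\begin{equation}\label{sizes}
D\lesssim\eps,\qquad D^{1/\lambda}\lesssim|\zeta(o)|\lesssim(\eps D)^{1/(2\theta)}\lesssim(\eps D)^{1/2}.
\end{equation}

Rescale the coordinates to $(z,\,D^{-1/2}w,\,D^{-1/2}v,\,D^{-1/\lambda}\zeta)$. Write $u\prec T$ if $u$ and its derivatives of order at most two in these coordinates are $O(T)$ at $o$. This relation is multiplicative, and fixed smooth functions are $\prec1$. By \eqref{sizes} and Lemma \ref{chart},
\begin{gather*}
\zeta\prec|\zeta(o)|,\qquad x\prec D^{1/4},\qquad p\prec D,\qquad R_1,\,R_2\prec\delta D^{1/2},\\
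y,\ \ \chi,\ \ x-x(o),\ \ P-P_0\ \prec\ D^{1/2}.
\end{gather*}
Next, by \eqref{sizes} and \eqref{constants},
\[
-P^{-m}\Re\hz-s=-\Re\bigl(\zeta(e^\chi-1)\bigr)\prec|\zeta(o)|\,D^{1/2}\lesssim\delta D^{1/\lambda}.
\]
Hence $s(o)$ is positive and comparable to $D^{1/\lambda}$, and $P^{-\mu}(-\Re\hz)^\lambda-s^\lambda\prec\delta D$. The estimates above also give
\[
P^{-\mu}|\hy|^2-q_1,\quad P^{-\mu}|\hx|^4-q_2,\quad \eps^{-1}P^{-\mu}|\hz|^{2\theta}-p\ \ \prec\ \delta D,
\]
where we used $2m\theta-\mu=\sigma$. Altogether, $\rho'-\rho_0\prec\delta D$.

From now on all functions are evaluated at $o$. For a $(1,0)$-vector $\xi$, let $b\in\C^{k+1}$ be its $(w,v)$-component and $\xi^\zeta$ its $\zeta$-component. Put $a=\partial P_0(\xi)/P_0$, whose modulus is comparable to that of the $z$-component. With
\[
\|\xi\|^2=D|a|^2+|b|^2+D^{1-2/\lambda}|\xi^\zeta|^2,
\]
we have proved that $s^\lambda=D+O(\delta D)$ and
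\begin{equation}\label{errors}
|\partial(\rho'-\rho_0)(\xi)|\lesssim\delta D^{1/2}\|\xi\|,\qquad |L_{\rho'-\rho_0}(\xi)|\lesssim\delta\|\xi\|^2 .
\end{equation}

\smallskip
\emph{Step 2: the Hessian of the model.} Since $P_0$ is harmonic, $L_{P_0^r}(\xi)=r(r-1)P_0^r|a|^2$ for every $r\in\R$. Put
\[
y_*=P_0^{-\tau/2}y,\qquad \beta=-iP_0^{-\tau/2}b-2\tau a\,y_*,\qquad e=\theta\,\xi^\zeta/\zeta+\sigma a .
\]
Then $|y_*|^2=q_1$. Direct computation, with a square completed in the first line, gives
\begin{align*}
\partial q_1(\xi)&=y_*\cdot\beta+\tau q_1a, & L_{q_1}(\xi)&=\tfrac12|\beta|^2+\tau(1-\tau)q_1|a|^2,\\
\partial q_2(\xi)&=(2-\tau)q_2a, & L_{q_2}(\xi)&=(2-\tau)(1-\tau)q_2|a|^2,\\
\partial p(\xi)&=pe, & L_p(\xi)&=p|e|^2-\sigma p|a|^2 .
\end{align*}
The function $-s^\lambda$ is plurisubharmonic. Setting $S=p|e|^2+\frac12|\beta|^2$, we have $S\lesssim\|\xi\|^2$ and
\begin{equation}\label{hessian}
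L_{\rho_0}(\xi)\ge S+\tau(1-\tau)q|a|^2-\sigma p|a|^2 .
\end{equation}

\smallskip
\emph{Step 3: complex tangent vectors.} Assume that $\partial\rho'(\xi)=0$. Put $K=-\frac{\lambda}{2\theta}s^{\lambda-1}\zeta$, so that $\partial(-s^\lambda)(\xi)=-K(e-\sigma a)$. As $\lambda\ge\theta$, we have $\Re K\ge\frac12D-O(\delta D)>0$. By \eqref{errors},
\begin{equation}\label{tangent}
(K-p)e-y_*\cdot\beta=\bigl(\sigma K+\tau q_1+(2-\tau)q_2\bigr)a+O\bigl(\delta D^{1/2}\|\xi\|\bigr).
\end{equation}
The coefficient of $a$ has modulus at least $\sigma|K|$. By the Cauchy--Schwarz inequality, the squared modulus of the left side is at most $(S/p)(|K-p|^2+2pq_1)$. Since $D=p+q$ and $pq\le D^2/4$,
\[
|K-p|^2+2pq_1\le|K|^2+pq+O(\delta D^2)\le(2+O(\delta))|K|^2 .
\]
Multiply \eqref{tangent} by $p^{1/2}/|K|$ and use $(pD)^{1/2}\lesssim|K|$. This yields
\begin{equation}\label{absorb}
\sigma^2p|a|^2\le2S+O(\delta\|\xi\|^2).
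\end{equation}
Together with \eqref{errors} and \eqref{hessian}, we get
\begin{equation}\label{final}
L_{\rho'}(\xi)\ge\Bigl(1-\frac2\sigma\Bigr)S+\tau(1-\tau)q|a|^2-O(\delta\|\xi\|^2).
\end{equation}

It remains to bound $\|\xi\|$. The term $D|a|^2$ is controlled by \eqref{absorb}, and $|b|^2\lesssim|\beta|^2+q_1|a|^2$. Finally, $|\partial(s^\lambda)(\xi)|$ is comparable to $D^{1-1/\lambda}|\xi^\zeta|$. The equation $\partial\rho'(\xi)=0$ and the formulas of Step 2 therefore give
\[
D^{1-2/\lambda}|\xi^\zeta|^2\lesssim S+D|a|^2+\delta^2\|\xi\|^2 .
\]
Hence $\|\xi\|^2\lesssim S+q|a|^2$ for small $\eps$, and \eqref{final} shows that $L_{\rho'}(\xi)\gtrsim\|\xi\|^2$. This is the first assertion.

\smallskip
For the second, let $B$ be a coordinate ball centered on $\wt M$. The open set $\Omega_0\cap B\cap\{|\zeta|>1/j\}$ is locally pseudoconvex at each of its boundary points, hence pseudoconvex. By \eqref{oneside}, $\Omega_0\cap B$ is the increasing union of these sets, so it is pseudoconvex too.
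\end{proof}

\section{A Liouville theorem}\label{Sliouville}

We now fix $\eps$ as in Proposition \ref{levi}.

\subsection{A barrier}
On $\{\Re\hz<0\}\subset\wt U$ put $r=|\hz|$ and $\varphi=\arg(-\hz)\in(-\frac\pi2,\frac\pi2)$. Define
\[
G_1=\Bigl(\frac{|\hy|^2}{r}+r^{5/8}\Bigr)^{1/2},\qquad G=G_1+\varphi^2+\frac{|\hx|^2}{r^{1/2}} .
\]

\begin{Lem}\label{barrier}
For small $c_0>0$, the set $E=\{G\le2c_0\}$ lies in $\Omega_0$, and $E\cup\wt M$ is compact. Each point with $G<c_0$ is the center of a closed analytic disc in $E$ such that the mean of $G$ over its boundary is strictly smaller than the value of $G$ at the center.
\end{Lem}

\begin{proof}
On $E$ we have $r^{5/16}\le2c_0$, $\varphi^2\le2c_0$ and $|\hy|^2+|\hx|^4\le4c_0^2r$. Since $\lambda\le1<2\theta$, it follows that $N<(r\cos\varphi)^\lambda$ if $c_0$ is small. So $E\subset\Omega_0$. The same bounds show that a limit point of $E$ with $r=0$ lies in $\wt M$, which gives the compactness.

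Take a point with $G<c_0$. Below, functions without an argument denote their values at this point. Let $(z,w,v,\zeta)$ be its coordinates, and put $\kappa=\frac{13}{16}m-1>1$. For $|u|\le u_0$ define a disc by
\begin{gather*}
\frac1{\Re w-z(u)}=\frac1{\Re w-z}+iPu,\\
(w(u),v(u))=(w,v)+i\kappa u\,y,\qquad \zeta(u)=\zeta .
\end{gather*}
The radius $u_0\le\frac14$ is fixed, and small enough for all these discs to remain in their charts.

Write $T=1+\Re u$ and $d=G_1r^{1/2}$. By Lemma \ref{chart}, along the disc
\[
|\zeta|\lesssim r\le d\,r^{3/16},\qquad |y|\lesssim d,\qquad |x|\lesssim r^{1/4}.
\]
Hence $\chi=O(d)$ and $R_1,R_2=O(d\,r^{3/16})$. Recall that $P=\Im\bigl(1/(\Re w-z)\bigr)$. Along the disc, $P$ is thus multiplied by $T(1+O(d))$, $y$ is multiplied by $1+\kappa(T-1)$, and $x$ changes by $O(d)$. Consequently
\begin{align*}
r(u)&=T^mr\,(1+O(d)), & \hy(u)&=T\bigl(1+\kappa(T-1)\bigr)\hy+O(d\,r^{3/16}),\\
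\varphi(u)&=\varphi+O(d), & \hx(u)&=T\hx+O(d).
\end{align*}
By Bernoulli's inequality, $0<1+\kappa(T-1)\le T^\kappa$. Since $2+2\kappa-m=\frac58m$, we obtain
\[
G(u)\le T^{5m/16}G_1+\varphi^2+T^{2-m/2}\frac{|\hx|^2}{r^{1/2}}+O(r^{3/16})\,G_1 .
\]
Both exponents of $T$ lie in $(0,1)$ for $m=3$ and for $m=\frac52$. The mean of $T$ over $|u|=u_0$ is $1$. By strict concavity, the mean of $T^{5m/16}$ is $1-c_1$ for a constant $c_1>0$, and that of $T^{2-m/2}$ is at most $1$. So the mean of $G(u)$ is at most
\[
G-\bigl(c_1-O(r^{3/16})\bigr)G_1,
\]
which is less than $G$ if $c_0$ is small. Also $G(u)\le2G$ on the whole disc, so the disc lies in $E$.
\end{proof}

\subsection{Triviality of the algebra}

\begin{Prop}\label{unique}
Let $\psi$ be plurisubharmonic and bounded above on $\Omega_0$, the constant $-\infty$ being allowed. If $\psi$ tends to $-\infty$ at every point of $\wt M$, then $\psi\equiv-\infty$.
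\end{Prop}

\begin{proof}
We may assume that $\psi\le0$. For $R>0$ consider $H=\psi+R(c_0-G)$ on $E$. It is upper semicontinuous and tends to $-\infty$ at $\wt M$.

If $H$ were positive somewhere, it would attain a positive maximum, necessarily at a point with $G<c_0$. The sub-mean value inequality for $\psi$ on the disc of Lemma \ref{barrier} would then make this maximum strictly smaller than a mean of values of $H$. This is impossible, so $\psi\le-R(c_0-G)$ on $E$ for every $R$.

Hence $\psi=-\infty$ on the open set $\{G<c_0\}$. This set is nonempty, as it contains the points with $\hx=0$, $\hy=0$ and $\hz$ small and negative. Since $\Omega_0$ is connected, $\psi\equiv-\infty$.
\end{proof}

\begin{Prop}\label{trivial}
$A(\Omega_0)=\C$.
\end{Prop}

\begin{proof}
Let $f\in A(\Omega_0)$. For real $w$ and small $s>0$, the disc $z\mapsto(z,w,0,-s)$ lies in $\Omega_0$, because $\rho=-P^ms+O(s^{1+\theta})$ on it. Letting $s\to0$, we see that $f|\wt M$ is holomorphic along the leaves.

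A continuous leafwise holomorphic function on $M$ is constant. Indeed, its real part is constant on a leaf through a maximum point, and that leaf is dense. The same holds for the imaginary part.

In Case I it follows that $f$ is constant on $\wt M$. In Case II we apply this fact to the sum and the product of the values of $f$ on the two sheets, and find that $f$ takes at most two values on $\wt M$. In either case $(f-a_1)(f-a_2)$ vanishes on $\wt M$ for some $a_1,a_2\in\C$. By Proposition \ref{unique}, applied to the logarithm of its modulus, it vanishes identically. So $f$ is constant.
\end{proof}

\section{Domains in projective space}\label{Sproof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorems \ref{embedded} and \ref{immersed}]
Use homogeneous coordinates $[t_0:t_1:u_1:\dots:u_{n-1}]$ on $\CP^n$. Let $d_1=d_2=g$, and $d_j=g-1$ for $j\ge3$. Given binary forms $h_j$ of degree $d_j$, define
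\[
\pi:\CP^n\setminus\{t=0\}\to Z,\qquad [t:u]\mapsto\bigl[t,\ u_1^{d_1}+h_1(t),\ \dots,\ u_{n-1}^{d_{n-1}}+h_{n-1}(t)\bigr].
\]
This is a proper finite branched covering, unramified outside the hyperplanes $\{u_j=0\}$.

The map $([t:u],(h_j))\mapsto\pi([t:u])$ is a submersion. By Sard's theorem we can choose the $h_j$ so that $\pi$ is transversal to $M$ and to the image of the hypersurface $\partial\Omega_0\setminus\wt M$.

Let $\iota:Y\to\pi^{-1}(U)$ be the pull-back of the covering $\wt U\to U$, and let $\wt\pi:Y\to\wt U$ be the induced finite map. In Case I, $Y$ is simply an open subset of $\CP^n$. By transversality, $\wt\pi^{-1}(\wt M)$ is a compact threefold, and $d(\rho\circ\wt\pi)\ne0$ where $\rho\circ\wt\pi=0$.

Let $\Omega$ be a connected component of $\wt\pi^{-1}(\Omega_0)$, and put $M'=\partial\Omega\cap\wt\pi^{-1}(\wt M)$. Then $\Omega\Subset Y$, and $\wt\pi$ maps $\ol\Omega$ onto $\ol\Omega_0$. By Lemma \ref{regular}, $\partial\Omega$ has the stated regularity. By Proposition \ref{levi}, it is strictly pseudoconvex outside $M'$ and the hyperplanes $\{u_j=0\}$.

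In Case II the deck transformation changes the sign of $\hz$. So \eqref{oneside} shows that $\iota$ is injective on $\ol\Omega\setminus M'$, and that it identifies no point of this set with a point of $M'$.

Local pseudoconvexity is preserved under holomorphic preimages and disjoint unions. Hence $\iota(\Omega)$ is a locally pseudoconvex proper subdomain of $\CP^n$. It is Stein by \cite{fujita,takeuchi}, and so is $\Omega$.

Finally let $f\in A(\Omega)$. The components of $\wt\pi^{-1}(\Omega_0)$ have disjoint closures, so we may extend $f$ by zero to the other closures. Consider the elementary symmetric functions of the values of $f$ on the fibers of $\wt\pi$, counted with multiplicity. They are continuous on $\ol\Omega_0$ and holomorphic on $\Omega_0$, hence constant by Proposition \ref{trivial}. Thus $f$ takes finitely many values, and it is constant.
\end{proof}

\subsection{The $\dbar$-equation}

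\begin{proof}[Proof of Corollary \ref{dbar}]
(1) Take distinct strictly pseudoconvex points $o_1,o_2,\ldots\in\partial\Omega\setminus M'$, with disjoint small coordinate balls $B_j$ centered at them. The Levi polynomial $\ell_j$ at $o_j$ satisfies $\ell_j(o_j)=0$ and
\[
\Re\ell_j\le-c_j\,\mathrm{dist}(\cdot,o_j)^2\quad\text{on }\ol\Omega\cap B_j,\qquad c_j>0 .
\]
Choose a cut-off function $\chi_j\in\Cont^\infty_c(B_j)$ equal to $1$ near $o_j$, and a holomorphic $p$-form $\omega_j$ on $B_j$ with $\omega_j(o_j)\neq0$. The forms
\[
\phi_j=\log(-\ell_j)\,\dbar\chi_j\wedge\omega_j
\]
are smooth and $\dbar$-closed near $\ol\Omega$.

Suppose that a finite sum $\sum a_j\phi_j$ with $a_i\ne0$ equals $\dbar u$, where $u$ is continuous on $\ol\Omega$. Then $\sum a_j\chi_j\log(-\ell_j)\,\omega_j-u$ is a holomorphic $p$-form on $\Omega$. Contract it with $p$ holomorphic vector fields of $\CP^n$ on which $\omega_i(o_i)$ does not vanish. Since $\mathrm{dist}(\cdot,o_j)\log(-\ell_j)\to0$ at $o_j$, we obtain a holomorphic function
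\[
f=\sum b_j\chi_j\log(-\ell_j)+f_0,\qquad b_j\in\C,\quad b_i\neq0,
\]
with $f_0$ continuous on $\ol\Omega$.

The imaginary part of $\log(-\ell_j)$ is bounded, so $f(\Omega)$ lies within a bounded distance of finitely many real lines. Choose $a\in\C$ at positive distance from $f(\Omega)$. Then $1/(f-a)$ belongs to $A(\Omega)$ and vanishes at $o_i$, but nowhere in $\Omega$. This contradicts $A(\Omega)=\C$.

Taking $u=0$ shows also that the $\phi_j$ are linearly independent. The last assertion of (1) follows from the Sobolev embedding theorem.

(2) The compact set $M'$ is nonempty. Through each of its points passes a germ of a complex curve contained in $M'$, namely the preimage of a plaque. A strictly plurisubharmonic function near $M'$ would attain its maximum over $M'$ at an interior point of such a curve, which is impossible.
\end{proof}

\begin{Rem}\label{limit}
The defining function $\rho$ is real-analytic when $\theta=\lambda=1$. In that case the coefficient $\tau(1-\tau)$ in \eqref{hessian} is positive only for $2<m<3$. On the other hand, $\Lambda^m$ is single-valued on $M$ only when $m$ is an integer. Case II keeps the first condition and passes to a double cover. Case I keeps the second and lowers the exponent $3$ to $3\lambda$, at the cost of regularity. An embedded $\Cont^2$-smooth example would require a different construction.
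\end{Rem}

\end{document}
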